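\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{nnthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{nndef}{Definition}
\newtheorem*{nnsrem}{Side remarks}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\YY}{\mathcal Y}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\par\hfill\textbf{End of proof.}\par\medskip}

\begin{document}

\title[Tensor squares of minimal representations]{Tensor squares of minimal representations and degenerate principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}
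\maketitle

\begin{abstract}
We decompose the tensor square of the spherical minimal representation of every complex simple Lie group of rank at least $2$, and of the split real groups of types $D$ and $E$. In the complex case we construct a Wigner transform with values in $L^2$ of the minimal nilpotent orbit. It shows that the tensor square is a multiplicity-free integral of degenerate principal series induced from the Heisenberg parabolic subgroup. In the split case we find two continuous series and one infinite discrete family. Along the way we prove a conjecture of Astashkevich and Brylinski on the star product of the minimal orbit.
\end{abstract}

\section{Introduction}

Special functions often appear when a representation is looked at in a well chosen model. In \cite{Me}, certain $K$-finite vectors of the degenerate principal series of ${\rm Sp}(n,\C)$ become Bessel functions after a partial Fourier transform, the one that defines the non-standard picture of \cite{KOP} and \cite{Cl}. Up to a linear change of variables, this transform takes the Weyl symbol of an operator to its kernel. It thus identifies $L^2(\C^{2n})$, which is the direct integral of the degenerate principal series, with the tensor square of the oscillator representation. In this work we show that such an identification exists for all complex simple groups, including the exceptional ones.

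Both sides of the identification make sense in general. First, the even part of the oscillator representation is replaced by the spherical minimal representation $\Pi$. Second, the phase space $\C^{2n}$, taken modulo $\pm1$, is replaced by the minimal nilpotent orbit. What is missing is a Weyl calculus between them.

Fix a simply connected complex simple Lie group $G$ of rank at least $2$, with Lie algebra $\g$ and maximal compact subgroup $K$. Let $x\mapsto x^*$ be the antilinear map of $\g$ that equals $-1$ on the Lie algebra of $K$. Normalise the invariant form $(\cdot,\cdot)$ so that the highest root $\theta$ has square length $2$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple attached to $\theta$, with $f=e^*$, and set
$$\OO=G\cdot e,\qquad \|X\|^2=(X,X^*),\qquad S=K\cdot e=\{X\in\OO:\|X\|=1\}.$$
Our formulas depend on $\g$ through three numbers $a,b,c$:
$$\begin{array}{c|cccccccc}
 &\mathfrak{sl}(n)&\mathfrak{so}(n),\ n\ge7&\mathfrak{sp}(n)&G_2&F_4&E_6&E_7&E_8\\ \hline
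2a&1&3&0&7/3&4&5&7&11\\
2b&n-1&n-5&n+1&5/3&5&7&11&19\\
2c&n-1&n-3&n&3&8&11&17&29
\end{array}$$
Here $2c+1$ is the dual Coxeter number, $(-2,2a+1,2b+1)$ are Vogel's parameters, $a+b=c+\frac12$ and $\dim\OO=4c$.

For $(\lambda,\delta)\in\R\times\Z$, let $\pi_{i\lambda,\delta}$ be the representation of $G$ on the functions on $\OO$ that are square integrable on $S$ and satisfy
$$F(tX)=(t/|t|)^{\delta}\,|t|^{i\lambda-2c}F(X)\qquad(t\in\C^\times).$$
It is unitarily induced from a character of the stabiliser of $\C e$, which is the Heisenberg parabolic subgroup. For ${\rm Sp}(n,\C)$ these are the representations of \cite{Me} that are trivial on $-1$. For the split real form $G_\R$ of $G$ and $r\in\R$, we define $\pi_{ir,+}$ and $\pi_{ir,-}$ in the same way, on the even and on the odd functions on $\OO\cap\g_\R$ that are positively homogeneous of degree $ir-c$. A representation unitarily induced from a character of a parabolic subgroup is irreducible when its continuous parameter is regular (Bruhat and Harish-Chandra, see \cite{KV}). So $\pi_{i\lambda,\delta}$ and $\pi_{ir,\pm}$ are irreducible for $\lambda\ne0$ and $r\ne0$.

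The paper has three main sections:
\begin{itemize}
\item Section 2: we describe the equivariant star product of $\OO$ by differential operators (Theorem \ref{thmD}).
\item Section 3: we use these operators to construct the Wigner transform and to decompose $\Pi\otimes\Pi$ (Theorem \ref{thmC}).
\item Section 4: we treat the split groups of types $D$ and $E$, where a discrete spectrum appears (Theorem \ref{thmR}).
\end{itemize}

\begin{nnthm}[Main results]\
\begin{enumerate}
\item Let $\mu_x\star F=\mu_xF+\frac12\{\mu_x,F\}+\Lambda_xF$ be the star product of the linear function $\mu_x=(x,\cdot)$ with a regular function $F$ on $\OO$. Let $E$ be the Euler operator plus $c$. Then $E(E+1)\Lambda_x$ is an algebraic differential operator of order $4$ for all $x\ne0$.
\item There is a $G$-equivariant isometry of $\Pi\otimes\Pi$ into $L^2(\OO)$. It sends the square of the spherical vector to a multiple of the Meijer function
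$$\|X\|^{-2c}\,G^{3,0}_{1,3}\Big(4\|X\|^2\,\Big|\begin{matrix}0\\a,b,c\end{matrix}\Big),$$
and it gives the multiplicity-free decomposition
$$\Pi\otimes\Pi\ \simeq\ \sideset{}{^\oplus}\sum_{\delta\in\Z}\ \int_{\lambda>0}^{\oplus}\pi_{i\lambda,\delta}\,d\lambda .$$
\item Let $G_\R$ be split of type $D_n$ ($n\ge4$), $E_6$, $E_7$ or $E_8$. Let $\Pi_\R$ be its minimal representation, whose $K$-types have highest weights $m\beta$ ($m\ge0$). Then
$$\Pi_\R\otimes\Pi_\R\ \simeq\ \int_{r>0}^{\oplus}(\pi_{ir,+}\oplus\pi_{ir,-})\,dr\ \oplus\ \sideset{}{^\oplus}\sum_{k\ge1}\tau_k .$$
Here $\tau_k$ is irreducible with infinitesimal character $\varrho+(k-\frac12-c)\theta$, where $\varrho$ is the half sum of the positive roots. It contains the $K$-type $k\beta$ once, and no $K$-type $m\beta$ with $m<k$.
\end{enumerate}
\end{nnthm}

Let us compare this with earlier work. Astashkevich and Brylinski proved (1) for classical Lie algebras \cite{AB1,AB2} and conjectured it for the five exceptional ones (end of Section 8 of \cite{AB2}). We know of no earlier proof. Related work includes \cite{Fr} on the star product and \cite{Hsu} on differential operators on cones such as $\OO$.

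For classical groups, tensor squares can be approached through the Weyl calculus and its projective analogue \cite{KOP,PU}, or through hyperboloids \cite{Dv}. The closest general result is due to Dvorsky and Sahi \cite{DS1,DS2}. For conformal groups of Jordan algebras, they decompose such tensor products into lifts of representations of a smaller group. Their method needs a parabolic subgroup with abelian nilradical which is conjugate to its opposite. It covers $E_7$, but not $G_2$, $F_4$, $E_6$ or $E_8$. Recently Yuan \cite{Yu} diagonalised the Casimir operator on the $K$-fixed part of the tensor square for the real group $G_{2(2)}$, by means of Wilson polynomials. That minimal representation is not spherical, and we do not treat non-spherical ones here.

Two of our tools have precedents in rank one. Relation (\ref{double}) below is of the type studied in \cite{GLZ}, and invariant forms are obtained from contour integrals in \cite{EKRS}.

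\section{Star product structure}

\subsection{Joseph ideal and general facts}\label{facts}

Let $R=\bigoplus R_k$ be the algebra of regular functions on $\OO$. The $G$-module $R_k$ is irreducible with highest weight $k\theta$, and is spanned by the $\mu_Y^k$ with $Y\in\OO$. The operator $E$ acts on it by $k+c$. We write $\eta_x$ for the vector field $\{\mu_x,\cdot\}$, so that $\eta_x\mu_y=\mu_{[x,y]}$. We take the following facts from \cite{AB2} (Sections 3, 4 and 9).
\begin{itemize}
\item There is a unique ideal $J$ of $U(\g)$ which is stable under the principal anti-automorphism and such that $A=U(\g)/J$ has $\gr A=R$. Outside type $A$ it is the Joseph ideal \cite{Jo}. The algebra $A$ is simple.
\item There is a unique $G$-isomorphism $A\simeq R$ compatible with symbols. Under it, left and right multiplication by $x\in\g$ become $\mu_x\pm\frac12\eta_x+\Lambda_x$. The operator $\Lambda_x$ has degree $-1$ and depends equivariantly on $x$.
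\item $A$ has a positive definite Hermitian form with $\langle xu,v\rangle=-\langle u,vx^*\rangle$. With the action $u\mapsto xu+ux^*$, it is the Harish-Chandra module of an irreducible unitary representation of $G$. This representation is $\Pi$.
\end{itemize}
The antilinear anti-automorphism $u\mapsto u^*$ of $A$ commutes with this action. So $\Pi$ is self-dual, and $\Pi\otimes\Pi$ is the space of Hilbert--Schmidt operators on $\Pi$.

For $X\in\OO$ one has $[X,[X,y]]=-2(X,y)X$. Hence, if $X,Y\in\OO$ and $(X,Y)=1$, then $(X,[X,Y],Y)$ is an $\mathfrak{sl}_2$-triple. It is conjugate to $(e,h,f)$ by Kostant's theorem.

Set $B=A\otimes A$. Fix an orthonormal basis $(x_i)$ of $\g$ and abbreviate subscripts $x_i$ to $i$. Define elements of $B$ by
$$x'=x\otimes1,\quad x''=1\otimes x,\quad \eta_x=x'+x'',\quad p_x=\tfrac12(x'-x''),\quad \Omega=c^2+\tfrac12\sum\eta_i^2 .$$
Then $\Omega-\sum x_i'x_i''$ is a scalar. We denote by $U$ the subalgebra generated by the $\eta_x$, and by $s$ the flip of the two factors. Letting $x'$ act by left multiplication and $-x''$ by right multiplication gives a representation $\rho$ of $B$ on $R$:
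$$\rho(\eta_x)=\eta_x,\qquad\rho(p_x)=\mu_x+\Lambda_x,\qquad\rho(\Omega)=E^2 .$$
As $A$ is simple with centre $\C$, the algebra $B$ is simple and $\rho$ is faithful.

\subsection{Quadratic relations}

Let $t=\sum t_{ij}x_i\otimes x_j$ lie in an irreducible component of $S^2\g$. Let $\kappa$ be the eigenvalue of $\sum\ad x_i\otimes\ad x_i$ on that component. It equals $2$ on the Cartan square and $-4c-2$ on the trivial component. By Vogel's table (see \cite{LM}), there is a further component on which it equals $-2a-1$ or $-2b-1$. We write $t(\mu,\Lambda)=\sum t_{ij}\mu_i\Lambda_j$ and so on, and set
$$P=t(\mu,\Lambda),\qquad Q=t(\Lambda,\mu),\qquad H=\tfrac14t(\eta,\eta).$$

Since $\Omega$ commutes with $U$, we have
$$[p_x,[p_y,\Omega]]=-[x',[y'',\Omega]]-\tfrac12[p_{[x,y]},\Omega].$$
Contraction of the right side with $t$ gives $-\kappa\sum t_{ij}x_i'x_j''$. Thus
\begin{equation}\label{double}
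\sum t_{ij}[p_i,[p_j,\Omega]]=\kappa\,\big(t(p,p)-H\big).
\end{equation}
Apply $\rho$ and keep the terms of degree $0$. On the left we get $2E^2(P+Q)-2(E-1)^2P-2(E+1)^2Q$. Therefore
\begin{equation}\label{rel1}
4E(P-Q)=(\kappa+2)(P+Q)-\kappa H .
\end{equation}
Suppose that $t$ is not in the Cartan square. Then $t(\mu,\mu)=0$, so the element $\sum t_{ij}x_ix_j$ of $A$ is the scalar $\ell(t)=Q\cdot1$. This scalar vanishes unless $t$ is invariant. Taking the degree $0$ part of left multiplication by this element gives
\begin{equation}\label{rel2}
P+Q=\ell(t)-H .
\end{equation}

\begin{prop}\label{zeta}
Set $\zeta(\nu)=-\dfrac{(\nu-a)(\nu-b)(\nu-c)}{4\nu}$. For $x\in\g$ and $Y\in\OO$,
$$\Lambda_x\mu_Y^k=\zeta(k+c)\,(x,Y)\,\mu_Y^{k-1},\qquad\sum\mu_i\Lambda_i=\zeta(E),\qquad\sum\Lambda_i\mu_i=\zeta(-E).$$
\end{prop}

\begin{pf}
As $R_{k-1}$ occurs once in $\g\otimes R_k$, the first formula holds with some scalar $\zeta_k$ in place of $\zeta(k+c)$. Take $t=\sum x_i\otimes x_i$ and $\nu=k+c$. On $R_k$ we have $P=\zeta_k$ and $H=\frac12(\nu^2-c^2)$. Relations (\ref{rel1}) and (\ref{rel2}) give
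$$8\nu\zeta_k=(\nu-c)\big(4\ell(t)+(\nu+c)(4c+1-2\nu)\big)=-2(\nu-c)\big(\nu^2-(a+b)\nu+C\big)$$
for some constant $C$. They also show that $Q$ is obtained from $P$ by changing $\nu$ into $-\nu$.

To find $C$, take $t\ne0$ with $\kappa=-2a-1$, exchanging $a$ and $b$ if necessary. Regard $t$ as an endomorphism of $R_1=\g$. On this space $P=\zeta_1t$ and, by invariance of the form, $H=-\frac\kappa4t$. The two relations now give
$$8(c+1)\zeta_1=\tfrac\kappa4(4c+6+2\kappa)=-2(c+1-a)(c+1-b).$$
Hence $C=ab$.
\end{pf}

The invariant operators $\sum\mu_i^2$ and $\sum\Lambda_i^2$ have non-zero degree, so they vanish. For every even polynomial $F$ we therefore have, in $B$,
\begin{equation}\label{shift}
\sum p_iF(\sqrt\Omega)\,p_i=(\mathcal TF)(\sqrt\Omega),\qquad \mathcal TF(\nu)=\zeta(\nu)F(\nu-1)+\zeta(-\nu)F(\nu+1).
\end{equation}
Note that $\mathcal TF$ is again an even polynomial.

\subsection{From quadratic relations to differential operators}

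Transposes are taken with respect to the Liouville form of $\OO$, which is homogeneous of degree $2c$. Thus ${}^t\mu_x=\mu_x$, ${}^t\eta_x=-\eta_x$ and ${}^tE=-E$. The next theorem contains the first of the main results.

\begin{thm}\label{thmD}
For $x\ne0$, the operator $D_x=E(E+1)\Lambda_x$ is an algebraic differential operator of order $4$, and ${}^tD_x=D_x$. For $Y\in\OO$,
\begin{equation}\label{comm}
[D_Y,\mu_Y]=\tfrac18E\,\eta_Y^2 .
\end{equation}
\end{thm}

\begin{pf}
By (\ref{rel1}),
$$\sum t_{ij}[D_i,\mu_j]=E(E+1)Q-E(E-1)P=\tfrac14E\big((2-\kappa)(P+Q)+\kappa H\big).$$
On the Cartan square $\kappa=2$, and $t=Y\otimes Y$ gives (\ref{comm}). On the other components we use (\ref{rel2}). Summing over all components, we find that for $x,y\in\g$
\begin{equation}\label{sym}
[D_x,\mu_y]+[D_y,\mu_x]=E\,\Theta_{x,y},
\end{equation}
where $\Theta_{x,y}$ is a constant plus a symmetric quadratic expression in the $\eta_i$.

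Set $Z_{xyz}=[[D_x,\mu_y],\mu_z]$. It is symmetric in $y$ and $z$, so
$$2Z_{xyz}=(Z_{xyz}+Z_{yxz})-(Z_{yzx}+Z_{zyx})+(Z_{zxy}+Z_{xzy}).$$
By (\ref{sym}), each of the three terms is a differential operator of order at most $2$. The $\mu_y$ generate $R$, so $D_x$ is a differential operator of order at most $4$. The $x$ for which the order is smaller form an ideal of $\g$. This ideal is zero, because (\ref{comm}) has order $3$.

Since ${}^t\Theta_{x,y}=\Theta_{x,y}$, the operators ${}^tD_x$ also satisfy (\ref{sym}). So for $V_x={}^tD_x-D_x$ the commutator $[V_x,\mu_y]$ is skew in $x$ and $y$, and the same argument shows that $V_x$ has order at most $1$. It has degree $-1$, so it kills $1$ and is a derivation. Finally $V_x\mu_y$ is an invariant skew form on $\g$, hence zero. Thus $V_x=0$.
\end{pf}

\section{Complex groups and the Wigner transform}

Theorem \ref{thmD} lets $B$ act on smooth homogeneous functions. We define the Wigner transform by applying $B$ to one $K$-invariant function. The difficulty is that $\Lambda_x$ has poles.

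\subsection{Families of homogeneous functions}

For $(\nu,\nu')\in\C^2$ with $\nu-\nu'\in\Z$, let $I(\nu,\nu')$ be the space of $K$-finite smooth functions on $\OO$ such that $F(tX)=t^{\nu-c}\,\bar t^{\,\nu'-c}F(X)$. The representation $\pi_{i\lambda,\delta}$ corresponds to $\nu+\nu'=i\lambda$ and $\nu-\nu'=\delta$. The Mellin transform on $\C^\times$ gives
\begin{equation}\label{mellin}
L^2(\OO)\simeq\sideset{}{^\oplus}\sum_{\delta\in\Z}\int_\R^\oplus\pi_{i\lambda,\delta}\,d\lambda .
\end{equation}

Let $\mathcal M$ be the space of families $F(\nu,\nu')\in I(\nu,\nu')$ whose restrictions to $S$ stay in a finite-dimensional space and are meromorphic on each line $\nu-\nu'=\delta$. Such a family vanishes on all but finitely many lines. We set
$$(\mu_xF)(\nu,\nu')=\mu_x\cdot F(\nu-1,\nu'),\qquad(\Lambda_xF)(\nu,\nu')=\frac{D_x\big(F(\nu+1,\nu')\big)}{\nu(\nu+1)} .$$
The formulas for $\rho$ then define an action of $B$ on $\mathcal M$. Indeed, each homogeneous part of a relation of $B$, multiplied by a suitable polynomial in $E$, is an algebraic differential operator that kills $R$. It is therefore zero.

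Define $\overline F(\nu,\nu')=\overline{F(\bar\nu',\bar\nu)}$, and $\overline LF=\overline{L\overline F}$ for an operator $L$. Set $\rho'(z)=\overline{\rho(sz^*)}$ for $z\in B$, so that
$$\rho'(\eta_x)=\overline{\eta_{x^*}},\qquad\rho'(p_x)=-\overline{\mu_{x^*}}-\overline{\Lambda_{x^*}} .$$
This is a right action of $B$. It commutes with $\rho$, because holomorphic and antiholomorphic differential operators commute.

\subsection{Definition of the Wigner transform}

Let $\Phi\in\mathcal M$ vanish for $\nu\ne\nu'$, and set
$$\Phi(\nu,\nu)=\varphi(\nu)\,\|X\|^{2\nu-2c},\qquad\varphi(\nu)=4^\nu\,\frac{\Gamma(a-\nu)\Gamma(b-\nu)\Gamma(c-\nu)}{\Gamma(-\nu)} .$$
Then $\overline\Phi=\Phi$ and $\varphi(\nu-1)=-\zeta(\nu)\varphi(\nu)$. Under (\ref{mellin}), $\Phi$ corresponds to a multiple of the Meijer function of the introduction, by the definition of that function.

The expression $\mu_Y^{-k}D_x\mu_Y^k$ is polynomial in $k$, so the first formula of Proposition \ref{zeta} extends to complex $k$. Since $D_x$ is holomorphic, we may take $Y=X^*$ in it. This gives $\Lambda_x\Phi=-\overline{\mu_{x^*}}\,\Phi$ and, by conjugation, $\overline{\Lambda_{x^*}}\,\Phi=-\mu_x\Phi$. Hence $\rho(p_x)\Phi=\rho'(p_x)\Phi$. The $K$-invariance of $\Phi$ gives $\rho(\eta_x)\Phi=\rho'(\eta_x)\Phi$. So the two expressions in the next definition agree.

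\begin{nndef}
The \emph{Wigner transform} of $u\in B$ is $Wu=\rho(u)\Phi=\rho'(u)\Phi$.
\end{nndef}

By construction,
\begin{equation}\label{bimod}
W(zu)=\rho(z)Wu,\qquad W(uz)=\rho'(z)Wu,\qquad\overline{Wu}=W(su^*).
\end{equation}
In particular $W$ turns multiplication by $x'$ into star multiplication by $\mu_x$. It also intertwines the infinitesimal actions of $G$, which are $u\mapsto\eta_xu+u\eta_{x^*}$ on $B$ and $\eta_x+\overline{\eta_x}$ on functions.

\subsection{Cancellation of poles}

\begin{prop}\label{poles}
For every $u\in B$, the family $Wu$ is holomorphic in the strip $-2<\re(\nu+\nu')<1$. It decays exponentially at infinity in this strip.
\end{prop}

\begin{pf}
The decay follows from Stirling's formula, since all factors other than $\varphi$ are rational. By the last formula of (\ref{bimod}), it is enough to consider the lines $\nu-\nu'=\delta\ge0$. We have $B=U\cdot(A\otimes1)$, the algebra $A$ is spanned by the $Y^k$ with $Y\in\OO$, and $Y'=p_Y+\frac12\eta_Y$ is a sum of commuting terms. As $U$ creates no poles, we may assume that $u=p_Y^k$. We drop the subscript $Y$.

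Now $Wu(\nu,\nu')$ is obtained by applying the degree $\delta$ part of $(\mu+\Lambda)^k$ to $\varphi(\nu')\|X\|^{2\nu'-2c}$. In the strip we have $\re\nu'<\frac12$. There $\varphi$ is holomorphic, because $b,c\ge\frac12$ and either $a\ge\frac12$ or $a=0$. So poles can only occur at points $(\nu,\nu')\in\Z^2$. At such a point of the strip, $\nu'\le0\le\nu$.

We work at $(\nu+\varepsilon,\nu'+\varepsilon)$. A word in $\mu$ and $\Lambda$ is a path in $\Z$ from $\nu'$ to $\nu$, with steps $+1$ and $-1$. A step from $n$ down to $n-1$ carries the denominator $(n+\varepsilon)(n-1+\varepsilon)$, so it is singular only when $n=0$ or $n=1$. Every path visits $0$. The part before the first visit and the part after the last visit contain no singular step. In between, the path is a sequence of excursions from $0$. It is therefore enough to prove that the sum of all excursions of a given length is regular at $\varepsilon=0$.

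Set $T=\mu D-\frac1{16}E(E-1)\eta^2$. By (\ref{comm}) we also have $T=D\mu-\frac1{16}E(E+1)\eta^2$. These two expressions show that the differential operator $T$ commutes with $\mu$ and $D$. It also commutes with $E$ and $\eta$, and
$$\mu\Lambda=\frac{T}{E(E-1)}+\frac{\eta^2}{16},\qquad\Lambda\mu=\frac{T}{E(E+1)}+\frac{\eta^2}{16}.$$
Cancel adjacent opposite steps one pair at a time. An excursion then becomes the product, over its upward steps $n-1\to n$, of the factors
$$\frac{T}{(n+\varepsilon)(n-1+\varepsilon)}+\frac{\eta^2}{16}.$$
Exactly one of these steps has $0$ as an end point. Reflecting the excursion about $0$ changes $\varepsilon$ into $-\varepsilon$. So the sum of the excursions of a given length is a polynomial in $T$ and $\eta^2$ whose coefficients are even functions of $\varepsilon$ with at most a simple pole at $0$. Such functions are regular at $0$.
\end{pf}

\subsection{Moyal identity}

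By Proposition \ref{poles} and (\ref{mellin}), each $Wu$ defines an element of $L^2(\OO)$.

\begin{prop}\label{moyal}
A multiple of $W$ extends to a $G$-equivariant isometry of $\Pi\otimes\Pi$ into $L^2(\OO)$.
\end{prop}

\begin{pf}
For $F_1\in I(\nu,\nu')$ and $F_2\in I(-\nu,-\nu')$, write $(F_1|F_2)=\int_SF_1F_2$. Up to a constant, this is the integral of $F_1F_2$ against the Liouville measure over the compact manifold $\OO/2^\Z$. So homogeneous differential operators can be transposed in it. For families, set
$$\mathcal B(F_1,F_2)=\sum_\delta\int_{\nu+\nu'=i\lambda}\big(F_1(\nu,\nu')\,\big|\,F_2(-\nu,-\nu')\big)\,d\lambda .$$
The inner product of $L^2(\OO)$ is $\mathcal B(F_1,\overline{F_2})$, up to a constant.

Let $F_1,F_2\in W(B)$ and write $\sigma=\re(\nu+\nu')$. The integrand of $\mathcal B(\mu_xF_1,F_2)$ is holomorphic for $0\le\sigma\le1$. Moving the contours to $\sigma=1$ and replacing $\nu$ by $\nu+1$ gives $\mathcal B(\mu_xF_1,F_2)=\mathcal B(F_1,\mu_xF_2)$.

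Next, $\Lambda_xF_j=\rho(p_x)F_j-\mu_xF_j$ is holomorphic for $-1<\sigma<1$. Since ${}^tD_x=D_x$,
$$\big((\Lambda_xF_1)(\nu,\nu')\,\big|\,F_2(-\nu,-\nu')\big)=\big(F_1(\nu+1,\nu')\,\big|\,(\Lambda_xF_2)(-\nu-1,-\nu')\big).$$
The left side is holomorphic for $-1<\sigma<1$ and the right side for $-2<\sigma<0$. So we can move the contours to $\sigma=-1$, which gives $\mathcal B(\Lambda_xF_1,F_2)=\mathcal B(F_1,\Lambda_xF_2)$.

Thus $\rho(p_x)$ is symmetric for $\mathcal B$ on $W(B)$, and $\eta_x$ is skew. In other words, $\rho(x')$ has transpose $-\rho(x'')$. By (\ref{bimod}),
$$\langle W(zu),Wv\rangle=-\langle Wu,W(vz^*)\rangle\qquad\text{for }z=x'\text{ and }z=x''.$$
So $\langle Wu,Wv\rangle$ is an invariant Hermitian form on $B$, regarded as the irreducible Harish-Chandra module of $\Pi\boxtimes\Pi$ for $G\times G$. It is not zero, so it is a positive multiple of the inner product of $B$. The elements of $B$ are analytic vectors, so equivariance passes from the Lie algebra to $G$.
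\end{pf}

\subsection{Range of the Wigner transform}

Let $W_{\nu,\nu'}:B\to I(\nu,\nu')$ denote $W$ followed by evaluation. For $\nu-\nu'=\delta\ge0$, the two expressions for $W$ give, on $S$,
\begin{equation}\label{lowest}
W_{\nu,\nu'}(p_e^\delta)=\varphi(\nu')\,\mu_e^\delta,\qquad W_{-\nu,-\nu'}(p_e^\delta)=\varphi(-\nu)\,(-\overline{\mu_f})^\delta .
\end{equation}

\begin{prop}\label{kernel}
For $\nu$ outside a countable set and all $\nu'\in\nu+\Z$, the map $W_{\nu,\nu'}$ is onto, and its kernel is $(\Omega-\nu^2)B+B(\Omega-\nu'^2)$.
\end{prop}

\begin{pf}
If $\nu+\nu'$ is imaginary and not zero, then $W_{\nu,\nu'}$ is non-zero by (\ref{lowest}), hence onto by irreducibility. The $K$-isotypic subspaces of $L^2(S)$ have finite dimension and $W$ is meromorphic. So all the maps $W_{\nu,\nu-j}$ ($j\in\Z$) are defined and onto when $\nu$ is outside a countable set. We enlarge this set so that it contains $\frac12\Z$. Consider the map
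\begin{equation}\label{fibre}
B/(\Omega-\nu^2)B\longrightarrow\bigoplus_{j\in\Z}I(\nu,\nu-j).
\end{equation}
Right multiplication by $\Omega$ acts on the summands by the distinct scalars $(\nu-j)^2$. So (\ref{fibre}) is onto.

The algebra $\gr B=R\otimes R$ is a domain, and $\Omega$ has symbol $(X,Y)$. So the left side of (\ref{fibre}) has the same associated graded $K$-module as $(R\otimes R)/\big((X,Y)-1\big)$. This is the coordinate ring of the smooth hypersurface $(X,Y)=1$ in $\OO\times\OO$. By Section \ref{facts}, the hypersurface is $G/M$, where $M$ is the centraliser of $e$ and $f$. The group $M$ is the complexification of the stabiliser of $e$ in $K$. Hence $\C[G/M]$ has the same finite $K$-multiplicities as $L^2(S)$, which are those of the right side of (\ref{fibre}). So (\ref{fibre}) is bijective, and the description of the kernel follows.
\end{pf}

We can now prove the second of the main results.

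\begin{thm}\label{thmC}
For almost all $(\lambda,\delta)$ there is a unitary intertwining operator from $\pi_{i\lambda,\delta}$ to $\pi_{-i\lambda,-\delta}$ which sends $W_{\nu,\nu'}u$ to $W_{-\nu,-\nu'}u$ for all $u\in B$. These operators define a unitary involution $\mathcal F$ of $L^2(\OO)$, and $W$ maps $\Pi\otimes\Pi$ onto the fixed space of $\mathcal F$. Consequently
$$\Pi\otimes\Pi\simeq\sideset{}{^\oplus}\sum_{\delta\in\Z}\int_{\lambda>0}^\oplus\pi_{i\lambda,\delta}\,d\lambda .$$
The symmetric square corresponds to even $\delta$ and the exterior square to odd $\delta$.
\end{thm}

\begin{pf}
By Proposition \ref{kernel}, for almost all $\lambda$ the maps $W_{\nu,\nu'}$ and $W_{-\nu,-\nu'}$ are onto and have the same kernel. This gives the intertwining operator, which is a multiple of a unitary one by Schur's lemma. As $-\nu=\bar\nu'$, the two vectors in (\ref{lowest}) have the same norm. So the operator is unitary.

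Restriction to $\lambda>0$ identifies the fixed space of $\mathcal F$ with the stated direct integral. Its fibres are irreducible. They are pairwise inequivalent, because $\Omega$ acts on them by $(i\lambda+\delta)^2/4$. Since $G$ is of type I, a closed invariant subspace is the integral over a measurable set of parameters. For the range of $W$, this set has full measure by (\ref{lowest}). Finally $s$ fixes $\eta_x$ and changes the sign of $p_x$, so $W$ turns it into multiplication by $(-1)^\delta$.
\end{pf}

\section{Split groups and Wilson polynomials}

In this section $\g$ has type $D_n$ ($n\ge4$), $E_6$, $E_7$ or $E_8$, so that $a,b,c\ge\frac32$. The letter $K$ now denotes a maximal compact subgroup of $G_\R$, and $\g=\kk\oplus\pp$ is the complexified Cartan decomposition. We take each $x_i$ in $\pp\cap\g_\R$ or in $\kk\cap i\g_\R$. We conjugate $(e,h,f)$ so that $e$ and $f$ are highest and lowest weight vectors of $\pp$. Let $\beta$ be the weight of $e$, and let $\YY$ be the closure of $K_\C\cdot e$. We use the following known facts (see \cite{BK} and \cite{AF}).
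\begin{itemize}
\item $G_\R$ has an irreducible unitary representation $\Pi_\R$ whose Harish-Chandra module $V$ is annihilated by $J$. One has $V=\bigoplus_{m\ge0}V_m$, where $V_m$ is the $K$-type of highest weight $m\beta$. If $V$ is filtered by means of a unit vector $v_0\in V_0$, then $\gr V=\C[\YY]$.
\item $\ad h$ defines a grading $\kk=\kk_{-1}\oplus\kk_0\oplus\kk_1$, and the connected group $K_0$ with Lie algebra $\kk_0$ has an open orbit in $\kk_1$. The quartic $\Delta(y)=(f,\exp(\ad y)f)$ on $\kk_1$ is square-free. It is a product of two quadratic forms in separate variables for $D_n$, a determinant for $E_6$ and $E_7$, and a Pfaffian for $E_8$.
\end{itemize}
The module $V$ is self-dual, since its dual is spherical with the same infinitesimal character. The algebra $B$ acts on $N=V\otimes V$, and the diagonal action of $\g$ is that of $U$. We write $p=p_e$, $\eta=\eta_e$ and $u_k=p^k(v_0\otimes v_0)$. The flip acts on $u_k$ by $(-1)^k$.

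Set $q_x=[\Omega,p_x]=\sum[x_i,x]'x_i''$. If $x\in\pp$, each term of this sum has a factor in $\kk$. Hence
\begin{equation}\label{vac}
p_xu_0=0\quad(x\in\kk),\qquad q_xu_0=0\quad(x\in\pp).
\end{equation}

\subsection{Selected $K$-types}

Let $N^k$ be the space of highest weight vectors of weight $k\beta$ in $N$.

\begin{prop}\label{hwv}
The vectors $\Omega^l\eta^ju_{k-j}$, with $l\ge0$ and $0\le j\le k$, span $N^k$.
\end{prop}

\begin{pf}
Taking symbols, we must show that a highest weight vector of weight $k\beta$ and bidegree $(m,n)$ in $\C[\YY\times\YY]$ is a monomial in $(X,Y)$, $(e,X)$ and $(e,Y)$. Such a vector is $F(X,Y,e)$, where $F\neq0$ is a $K_\C$-invariant function on $\YY^3$ of degrees $(m,n,k)$.

The set $\C^\times\exp(\ad\kk_1)f$ is dense in $\YY$. So $F$ is determined by the polynomial $F_0(y)=F(e,f,\exp(\ad y)f)$ on $\kk_1$. Let $\chi$ be the character of $K_0$ on $\C e$. Then $F_0$ and $\Delta$ are relative invariants with characters $\chi^{n+k-m}$ and $\chi^2$. As there is an open orbit, $F$ is unique up to a scalar and $F_0^2$ is a multiple of $\Delta^{n+k-m}$. Since $\Delta$ is square-free, $n+k-m$ is even and non-negative. By symmetry the same holds for $m+k-n$ and $m+n-k$. There is then a monomial in $(X,Y)$, $(X,Z)$ and $(Y,Z)$ of degrees $(m,n,k)$, and $F$ is a multiple of it.
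\end{pf}

Set $N_k=Uu_0+\dots+Uu_k$ and $N_{-1}=0$. Then $N_k$ contains $N^k$. The union of the $N_k$ is $N$, because $N=U(V\otimes v_0)$. As $N$ consists of analytic vectors, the spaces $\HH_k=\overline{N_k}\ominus\overline{N_{k-1}}$ are invariant under $G_\R$. Their Hilbert sum is $\Pi_\R\otimes\Pi_\R$. The space $\HH_k$ is generated by the projection of $u_k$, and it contains no $K$-type $m\beta$ with $m<k$.

\begin{prop}\label{atmost}
For $k\ge2$ we have $\big(\Omega-(k-\frac12)^2\big)N_k\subset N_{k-1}$. The space $\HH_k$ is either zero, or irreducible and contains the $K$-type $k\beta$ once.
\end{prop}

\begin{pf}
Write $q=q_e$ and $T'=4p\Omega p-(q-p)(q+p)$. We first show that $T'\in U$. With $\mu=\mu_e$ and $\Lambda=\Lambda_e$, we have $\rho(q+p)=2E(\mu-\Lambda)$ and $\rho(q-p)=2(\mu-\Lambda)E$. So $\rho(T')=8(\mu E^2\Lambda+\Lambda E^2\mu)$ has degree $0$. The symbol of $T'$ on $\OO\times\OO$ is
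$$(X,Y)\,(e,X-Y)^2-(e,[X,Y])^2 .$$
Suppose that $(X,Y)=1$ and set $Z=X+Y$. Then $Z$ is conjugate to $h$, so $\ad Z$ has eigenvalues $0,\pm1,\pm2$. The eigenspaces for $\pm2$ span the same plane as $X-Y$ and $[X,Y]$. These two vectors are orthogonal, with squares $-2$ and $2$. The operator $(\ad Z)^4-(\ad Z)^2$ is $12$ times the projection onto this plane. By homogeneity, the symbol of $T'$ is therefore $\vartheta(X+Y)$, where
$$\vartheta(Z)=-\tfrac16\Big(e,\big((\ad Z)^4-\tfrac12(Z,Z)(\ad Z)^2\big)e\Big).$$

Let $\hat\vartheta\in U$ be the symmetrisation of $\vartheta$. The element $T'-\hat\vartheta$ has filtration degree at most $3$. It is fixed by the principal anti-automorphism of $B$, so its filtration degree is at most $2$. It has weight $4$ under $h$, so it is a combination of $p^2$, $p\eta$ and $\eta^2$. Its image under $\rho$ has degree $0$, so it is a multiple of $\eta^2$. Hence $T'\in U$.

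By (\ref{double}), $[q,p]=2p^2-\frac12\eta^2$. Together with (\ref{vac}) this gives $qu_j\equiv2j\,u_{j+1}$ modulo $\eta N^j$. Therefore, modulo $\eta N^{k-1}$,
$$T'u_{k-2}\equiv\big(4\Omega-8(k-1)-(2k-3)^2\big)u_k=\big(4\Omega-(2k-1)^2\big)u_k .$$
This proves the first statement. By Proposition \ref{hwv}, the highest weight vectors of weight $k\beta$ in $\HH_k$ are then the multiples of the projection of $u_k$. That projection is cyclic, so the second statement follows.
\end{pf}

\subsection{Continuous spectrum}

The Casimir operator $\Omega$ defines a self-adjoint operator commuting with $G_\R$. We let $\sqrt\Omega$ take its values in $\Xi=i\R_{\ge0}\cup\R_{\ge0}$, and denote by $m_u$ its spectral measure at $u\in N$. The support of $m_u$ meets $\R$ in a bounded set, because $\eta_i^2\le0$ for $x_i\in\pp$ and $u$ is $K$-finite. With the notation of the appendix, set
$$w_0(\nu)=w(\nu;a,b,c,\tfrac12),\qquad w_1(\nu)=w(\nu;a+1,b+1,c+1,-\tfrac12).$$
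Both functions have a double zero at $0$. In the strip $0\le\re\nu\le1$, the only pole of either is a simple pole at $\frac12$.

\begin{prop}\label{measures}
Up to positive constants, $m_{u_0}$ is $w_0(ir)\,dr$, and $m_{u_1}$ is $w_1(ir)\,dr$ plus a non-zero atom at $\frac12$.
\end{prop}

\begin{pf}
Matrix coefficients define a map from $N$ to the dual of $A$. The projection of $A$ onto $R_0$ is a trace. The associated bilinear form is non-degenerate because $A$ is simple, and it identifies the dual of $A$ with $\prod R_k$. We obtain a $B$-linear map $N\to\prod R_k$. Let $\Psi$ be the image of $u_0$; its constant term is not zero. As $\rho(q_x)=(2E-1)\mu_x-(2E+1)\Lambda_x$, equations (\ref{vac}) read
\begin{equation}\label{psi}
\Lambda_x\Psi=-\mu_x\Psi\quad(x\in\kk),\qquad\Lambda_x\Psi=\frac{2E-1}{2E+1}\,\mu_x\Psi\quad(x\in\pp).
\end{equation}
Set $\gamma=\sum_\pp\mu_i^2=-\sum_\kk\mu_i^2$, which is positive on $\OO\cap\g_\R$, and
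$$\omega(\nu)=\frac{(\nu-a)(\nu-b)(\nu-c)(\nu-\frac12)}{8\nu(\nu-1)} .$$
Insert (\ref{psi}) in the identities $\sum\mu_i\Lambda_i=\zeta(E)$ and $\sum\Lambda_i^2=0$, and use $\sum\Lambda_i\mu_i=\zeta(-E)$. This gives
\begin{equation}\label{psi2}
\gamma\Psi=-\omega(E)\Psi,\qquad\sum\nolimits_\kk\Lambda_i\mu_i\Psi=-\omega(-E)\Psi .
\end{equation}
So the component of $\Psi$ in $R_{2m}$ is a non-zero multiple of $\gamma^m$. In particular our map is injective on $N^0=\C[\Omega]u_0$.

Let $F$ be an even polynomial. For $x\in\kk$, (\ref{psi}) gives $\rho(p_x)F(E)\Psi=\mu_x\big(F(E)-F(E+2)\big)\Psi$. By (\ref{psi2}), $\sum_\kk p_i^2$ therefore sends $F(\sqrt\Omega)u_0$ to $(\mathcal LF)(\sqrt\Omega)u_0$, where
$$\mathcal LF(\nu)=\omega(\nu)\big(F(\nu-2)-F(\nu)\big)+\omega(-\nu)\big(F(\nu+2)-F(\nu)\big).$$
By (\ref{vac}), $\int\mathcal LF\,dm_{u_0}=0$. Propositions \ref{wilson} and \ref{moments} then give $m_{u_0}=Cw_0(ir)\,dr$ with $C>0$.

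By Schur's lemma, $m_{u_1}$ is a positive multiple of $m=\sum_\pp m_{p_iu_0}$. By (\ref{vac}) and (\ref{shift}),
$$\int F\,dm=-\int\mathcal TF\,dm_{u_0}=-C\int_\R\zeta(ir)\,w_0(ir)\,F(ir-1)\,dr .$$
Move the contour to $\re\nu=1$. The pole at $\frac12$ contributes a non-zero multiple of $F(\frac12)$. The functional equation of $\Gamma$ gives
$$-\zeta(1+\nu)\,w_0(1+\nu)=\Big(1-\frac1{2\nu}\Big)w_1(\nu),$$
whose even part is $w_1(\nu)$. We conclude by Proposition \ref{moments}.
\end{pf}

\begin{prop}\label{cont}
We have $\HH_0\simeq\int_{r>0}^\oplus\pi_{ir,+}\,dr$ and $\HH_1\simeq\int_{r>0}^\oplus\pi_{ir,-}\,dr\oplus\tau_1$. Here $\tau_1$ is irreducible, contains the $K$-type $\beta$ once, and $\Omega$ acts on it by $\frac14$.
\end{prop}

\begin{pf}
Let $j\in\{0,1\}$ and $\phi_r=\mu_e^j\,\gamma^{(ir-c-j)/2}$. This is a vector of $\pi_{ir,+}$ if $j=0$ and of $\pi_{ir,-}$ if $j=1$, and its norm does not depend on $r$. By (\ref{psi}), the image of $u_j$ in $R_{2m+j}$ is a non-zero multiple of $\mu_e^j\gamma^m$. If $z\in U$ kills $u_j$, it thus kills $\mu_e^j\gamma^m$ for all integers $m\ge0$, and hence for all complex $m$. So $zu_j\mapsto z\phi_r$ is a well-defined map of $(\g,K)$-modules.

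By Proposition \ref{hwv} and parity, $N^j\cap Uu_j=\C[\Omega]u_j$. The projection of $zu_j$ onto $N^j$ is given by an integral over $K$, so it equals $F_z(\sqrt\Omega)u_j$ for some even polynomial $F_z$. Let $v$ be the absolutely continuous component of $u_j$. Then
$$\langle zv,v\rangle=C_j\int_0^\infty F_z(ir)\,w_j(ir)\,dr,\qquad\langle z\phi_r,\phi_r\rangle=F_z(ir)\,\|\phi_r\|^2 .$$
So $zv\mapsto(z\phi_r)_r$ is a multiple of an equivariant isometry into the direct integral with measure $w_j(ir)\,dr$. It is onto, as in the proof of Theorem \ref{thmC}. For $j=1$, the vector $u_1-v$ generates the rest of $\HH_1$ and spans its highest weight vectors of weight $\beta$. This gives $\tau_1$.
\end{pf}

\subsection{Discrete spectrum}

The next theorem gives the third of the main results.

\begin{thm}\label{thmR}
For every $k\ge2$ the representation $\tau_k=\HH_k$ is non-zero. Hence
$$\Pi_\R\otimes\Pi_\R\simeq\int_{r>0}^\oplus(\pi_{ir,+}\oplus\pi_{ir,-})\,dr\ \oplus\ \sideset{}{^\oplus}\sum_{k\ge1}\tau_k .$$
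The infinitesimal character of $\tau_k$ is $\varrho+(k-\frac12-c)\theta$. The symmetric square consists of the $\pi_{ir,+}$ and of the $\tau_k$ with $k$ even.
\end{thm}

\begin{pf}
Let $u\in N_k$. By Proposition \ref{atmost}, $\prod_{j=2}^k\big(\Omega-(j-\frac12)^2\big)$ sends $u$ into $Uu_0\oplus Uu_1$. By the previous proof, the continuous part of $m_u$ then has a density $d=d_0w_0+d_1w_1$, where $d_0$ and $d_1$ are even rational functions with poles among $\pm\frac32,\pm\frac52,\dots$ The rest of $m_u$ consists of atoms at points $j-\frac12$ with $1\le j\le k$. In particular $m_u$ is tame in the sense of the appendix, for every $u\in N$.

Assume that $\tau_k\ne0$ for some $k\ge1$, and take $u=u_k$. The mass $m_k$ of $m_u$ at $k-\frac12$ is then positive. By (\ref{shift}), for every even polynomial $F$,
$$\sum\nolimits_\kk\int F\,dm_{p_iu}-\sum\nolimits_\pp\int F\,dm_{p_iu}=\int\mathcal TF\,dm_u .$$
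The continuous part of $m_u$ contributes $\int_\R\zeta(ir)\,d(ir)\,F(ir-1)\,dr$ to the right side. Moving the contour to $\re\nu=1$ turns this into an integral of $F(ir)$ against an exponentially decreasing density, plus a multiple of $F(\frac12)$. The atom at $j-\frac12$ contributes multiples of $F(j+\frac12)$ and $F(j-\frac32)$. So the right side is the integral of $F$ against a tame measure whose mass at $k+\frac12$ is
$$\zeta(\tfrac12-k)\,m_k\ne0 .$$
By Proposition \ref{moments}, one of the measures $m_{p_iu}$ has an atom at $k+\frac12$. So $(k+\frac12)^2$ is an eigenvalue of $\Omega$, and this can only happen in $\HH_{k+1}$. Since $\tau_1\ne0$, all the $\tau_k$ are non-zero.

The $G$-invariants of $R\otimes R$ are the polynomials in $(X,Y)$. So the centre of $U(\g)$ maps into $\C[\Omega]$. On $R_m$, where $\sqrt\Omega=m+c$, it acts with infinitesimal character $\varrho+m\theta$. This identity is polynomial in $m$, and $m=k-\frac12-c$ gives the infinitesimal character of $\tau_k$. The last statement follows from the parity of $u_k$.
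\end{pf}

\begin{nnsrem}\
\begin{itemize}
\item Let $\phi$ and $\phi_r$ be the spherical functions of $\Pi$ and $\pi_{2ir,0}$. Applying Theorem \ref{thmC} to $1\otimes1$ gives the product formula
$$\phi(g)^2=C\int_0^\infty\phi_r(g)\left|\frac{\Gamma(a+ir)\Gamma(b+ir)\Gamma(c+ir)}{\Gamma(ir)}\right|^2dr,$$
where $C$ is determined by taking $g=1$. The same formula holds for $\Pi_\R$ and $\pi_{ir,+}$, with the weight $w_0(ir)$.
\item For generic $\lambda$, Proposition \ref{kernel} realises $\pi_{i\lambda,\delta}$ and $\pi_{-i\lambda,-\delta}$ on one and the same quotient of $B$, where the normalised Knapp--Stein operator is the identity. This extends to all complex simple groups the main feature of the non-standard picture of \cite{KOP} and \cite{Cl}, in which that operator becomes algebraic.
\end{itemize}
\end{nnsrem}

\section{Appendix: Wilson polynomials and moments}

For real numbers $\alpha_1,\dots,\alpha_4$, set
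$$w(\nu;\alpha_1,\dots,\alpha_4)=\frac{1}{\Gamma(\nu)\Gamma(-\nu)}\prod_{j=1}^4\Gamma\Big(\frac{\alpha_j+\nu}2\Big)\Gamma\Big(\frac{\alpha_j-\nu}2\Big).$$
This function decays exponentially in vertical strips. The next proposition restates the orthogonality relation and the difference equation of the Wilson polynomials with parameters $\alpha_j/2$ (\cite{KLS}, Section 9.1).

\begin{prop}[Wilson polynomials]\label{wilson}
Let all the $\alpha_j$ be positive, and define $\mathcal L$ as in the proof of Proposition \ref{measures}, with $\omega(\nu)=\prod_j(\nu-\alpha_j)/\big(8\nu(\nu-1)\big)$. The even orthogonal polynomials for $w(ir)\,dr$ are eigenfunctions of $\mathcal L$, and only the constant one has eigenvalue $0$. So a linear form on even polynomials that vanishes on the range of $\mathcal L$ is a multiple of $F\mapsto\int_0^\infty F(ir)w(ir)\,dr$.
\end{prop}

Call a complex measure $m$ on $\Xi$ \emph{tame} if its support meets $\R$ in a bounded set and $\int e^{\varepsilon|\nu|}\,d|m|<\infty$ for some $\varepsilon>0$.

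\begin{prop}[Uniqueness]\label{moments}
Let $m$ and $m'$ be measures on $\Xi$ that give the same integral to every even polynomial, with $m$ tame. Suppose that $m'$ is either tame, or positive with support meeting $\R$ in a bounded set. Then $m=m'$.
\end{prop}

\begin{pf}
On $\Xi$ we have $\nu^{4n}=|\nu|^{4n}$. Integrating $\sum(\varepsilon\nu)^{4n}/(4n)!$ shows that $m'$ is tame in the second case as well. The function $t\mapsto\int\cosh(t\nu)\,d(m-m')$ is holomorphic in a strip around $\R$, and its Taylor series at $0$ vanishes. So it is zero. Integrating it against Gaussians gives $\int e^{y\nu^2}\,d(m-m')=0$ for all $y>0$. Injectivity of the Laplace transform gives $m=m'$.
\end{pf}

\end{document}
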